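\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\rd}{\mathbb R^d_\theta}
\newcommand{\lt}{\lambda_\theta}
\newcommand{\ri}{\mathrm i}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Superposition operators on quantum Sobolev spaces]{Superposition operators on quantum Sobolev spaces and the noncommutative Bourdaud--Meyer theorem}
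\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional estimates for superposition operators on quantum Euclidean spaces have so far been confined to the Besov scale. We prove them on the Sobolev spaces $H^s_p(\rd)$ for all $s>0$ and $1<p<\infty$. Every Lipschitz symbol is admissible when $s\le1$. When $s>1+1/p$, local membership of the symbol in $B^s_{p,1}(\bR)$ is sufficient for the Moser estimate and local membership in $H^s_p(\bR)$ is necessary. This gives the sharp range $s<\alpha+1/p$ for $|u|^\alpha$, $\alpha>1$. We also prove that the operator absolute value is bounded on quantum Besov spaces in the full classical range $s<1+1/p$. The proofs rest on a description of the Sobolev norm by commutators and on a level set inequality obtained from L\"owner matrices. As a byproduct, we answer a question of McDonald on paradifferential operators.
\end{abstract}

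\maketitle
\tableofcontents

\section{Introduction}

The quantum Euclidean space $\rd$ arises from $\bR^d$ when the commutators of the coordinates are prescribed by a real antisymmetric matrix $\theta$. It is a von Neumann algebra with a trace and an action of $\bR^d$ by translations, so it has Lebesgue, Sobolev and Besov spaces. This paper asks how smooth a function $F$ must be for the map $u\mapsto F(u)$, defined by functional calculus, to be bounded on these spaces.

\subsection{Background}

\subsubsection{PDE theory on quantum Euclidean spaces}
McDonald \cite{Mc} developed a paradifferential calculus on $\rd$ and applied it to Allen--Cahn, Schr\"odinger and Navier--Stokes equations; see \cite{CH,MRST} for later work. His treatment of $F(u)$ uses the operators
\begin{equation}\label{para}
u\mapsto\sum_j a_j(\triangle_ju)b_j,\qquad \|\partial^\alpha a_j\|_\infty+\|\partial^\alpha b_j\|_\infty\le C_\alpha2^{j|\alpha|}.
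\end{equation}
He proved that they are bounded on Besov spaces. He left their boundedness on $L_p$-Sobolev spaces open, and gave this as his reason for working with Besov spaces. We shall see in Remark \ref{Mcq} that the Sobolev bound is false for $p\ne2$, so that another method is needed.

\subsubsection{Nonlinear superposition operators}
Let $1<p<\infty$ and $F(0)=0$. The classical theory has three regimes. For $s\le1$, Lipschitz functions act on $H^s_p(\bR^d)$, by Strichartz's description of the norm through differences \cite{St}. For $s<1+1/p$ the absolute value still acts on Sobolev and Besov spaces, by the theorem of Bourdaud and Meyer \cite{BM}; see also Oswald \cite{Os}. For $s>1+1/p$ the natural condition is that $F$ have $s$ derivatives in $L_{p,\mathrm{loc}}$. This condition is necessary and sufficient for integer $s$ by Bourdaud \cite{B}, and for $d=1$ by Bourdaud, Moussai and Sickel \cite{BMS}. We refer to \cite{BS} for a survey. The proofs use pointwise inequalities and the structure of level sets, neither of which is available for operators.

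In the noncommutative setting, the case $s=0$ is the theorem of Potapov and Sukochev \cite{PS}. McDonald treated $C^\infty$ symbols on $B^s_{p,q}(\rd)$. Chen and Hong \cite{CH}, whose paper is our starting point, treated Lipschitz symbols for $s<1$, symbols of class $C^{[s]+1}$ for $s>d/p$, and a Wiener class of order $[s]+1$ in general. They note that their method also applies to Sobolev spaces of integer order above $d/p$. These results do not cover fractional Sobolev spaces with $p\neq2$, symbols whose derivatives lie only in $L_p$, or the absolute value for $s>1$.

\subsection{Main results}
Throughout, $1<p<\infty$. We put $\Lambda=(-\Delta)^{1/2}$ and $\|u\|_{H^s_p}=\|u\|_p+\|\Lambda^su\|_p$. No constant in the estimates below depends on $\theta$.

\begin{theorem}\label{TLip}
Let $0<s\le1$ and let $F$ be Lipschitz with $F(0)=0$. For self-adjoint $u\in H^s_p(\rd)$ we have $F(u)\in H^s_p(\rd)$ and
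\[
\|\Lambda^sF(u)\|_p\lesssim\|F\|_{\mathrm{Lip}}\|\Lambda^su\|_p .
\]
\end{theorem}

We say that $F$ satisfies the \emph{Moser estimate} on $H^s_p(\rd)$ if for each $M$ there is $K_M$ such that $\|F(u)\|_{H^s_p}\le K_M\|u\|_{H^s_p}$ for all self-adjoint $u\in H^s_p(\rd)$ with $\|u\|_\infty\le M$. Our main theorem determines the number of derivatives that this requires when $s>1+1/p$.

\begin{theorem}\label{TMain}
Let $F:\bR\to\bR$ be locally Lipschitz with $F(0)=0$.
\begin{enumerate}
\item[\rm(i)] If $\rho>1+1/p$ and $F$ is locally in $B^\rho_{p,1}(\bR)$, then $F$ satisfies the Moser estimate on $H^s_p(\rd)$ for every $0<s\le\rho$.
\item[\rm(ii)] If $F$ satisfies the Moser estimate on $H^s_p(\rd)$ for a single $\theta$, then $F$ is locally in $H^s_p(\bR)$.
\end{enumerate}
\end{theorem}

In the next two statements $|u|=(u^*u)^{1/2}$, and $u$ need not be self-adjoint.

\begin{cor}\label{Cpow}
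If $\alpha>1$ and $0<s<\alpha+1/p$, then
\[
\big\||u|^\alpha\big\|_{H^s_p}+\big\|u|u|^{\alpha-1}\big\|_{H^s_p}\lesssim\|u\|_\infty^{\alpha-1}\|u\|_{H^s_p}.
\]
For every $\theta$, this inequality fails when $s\ge\alpha+1/p$.
\end{cor}

For $\alpha=1$ we obtain the noncommutative Bourdaud--Meyer theorem.

\begin{theorem}\label{TAbs}
If $0<s<1+1/p$ and $1\le q\le\infty$, then
\begin{equation}\label{abs}
\big\||u|\big\|_{B^s_{p,q}}\lesssim\|u\|_{B^s_{p,q}},\qquad u\in B^s_{p,q}(\rd).
\end{equation}
For self-adjoint $u$, the same bound holds for $F(u)$ whenever $F(0)=0$ and $F'$ has bounded variation. For every $\theta$, \eqref{abs} fails if $s>1+1/p$, or if $s=1+1/p$ and $q<\infty$.
\end{theorem}

The method also yields the Kato--Ponce inequality \cite{KP}, with the $L_\infty$ endpoint. For operator-valued functions and finite exponents, Leibniz rules were obtained in \cite{DLMV}.

\begin{theorem}\label{TKP}
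Let $s>0$ and $\frac1p=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}$ with $1<p_i<\infty$, $1<q_i\le\infty$. For $u\in H^s_{p_1}\cap L_{q_2}$ and $v\in H^s_{p_2}\cap L_{q_1}$,
\[
\|\Lambda^s(uv)\|_p\lesssim\|\Lambda^su\|_{p_1}\|v\|_{q_1}+\|u\|_{q_2}\|\Lambda^sv\|_{p_2}.
\]
\end{theorem}

\begin{remark}
We prove these estimates for every trace preserving action of $\bR^d$ on a semifinite von Neumann algebra. They therefore hold on quantum tori, and for matrix-valued functions with constants independent of the size of the matrices. Two finer questions are not settled here: whether $B^s_{p,1}$ can be replaced by $H^s_p$ in Theorem \ref{TMain}(i), and whether \eqref{abs} holds in $H^s_p$ for $1<s<1+1/p$ and $p\ne2$.
\end{remark}

The proofs have two ingredients. The first, Theorem \ref{comm}, expresses $\|\Lambda^su\|_p$ as the norm of an iterated commutator in a larger algebra, where the Leibniz rule is exact. The idea of realizing a fractional power of $-\Delta$ by a derivation into a crossed product comes from Junge, Mei and Parcet \cite{JMP}; see also \cite{AK}. Our model is built from Strichartz's differences.

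The second ingredient, Theorem \ref{level}, is the main new point. It says that $u$ cannot have both a large derivative and a value in a short interval, except on a projection of small trace. For scalar functions this comes from Rolle's theorem. Our substitute is an orthogonality relation: if $u(x)\xi=y\xi$ and $u(x')\xi'=y\xi'$, then $\langle(u(x)-u(x'))\xi,\xi'\rangle=0$. The L\"owner matrix of $u$ is thus nearly diagonal on the vectors that cross the level $y$, and a rank estimate bounds their number.

Finally we apply the estimates to the Allen--Cahn equation
\begin{equation}\label{AC}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}F(u(t'))\,dt',
\end{equation}
which was solved in \cite{CH} for $F\in C^n$ and $u_0\in B^s_{p,2}(\rd)$, $d/p<s\le n$.

\begin{theorem}\label{TAC}
Let $F$ and $0<s\le\rho$ be as in Theorem \ref{TMain}{\rm(i)}, and let $u_0\in H^s_p(\rd)\cap L_\infty(\rd)$ be self-adjoint. Then \eqref{AC} has a unique maximal self-adjoint solution $u\in C([0,T);H^s_p)$ that is locally bounded in $L_\infty$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\nearrow T$. Moreover, $u(t)\in H^\sigma_p$ for $0<t<T$ and $\sigma<\rho+2$.
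\end{theorem}

\medskip
\noindent{\bf Notations.} We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, the exponents and fixed scalar functions. For a measurable operator $x$, we let $\n(x,\lambda)=\tau(\one_{(\lambda,\infty)}(|x|))$ be its distribution function and $\mu_t(x)$ its singular value function \cite{FK}. The \emph{rank} $\rk x=\n(x,0)$ is subadditive and does not increase under multiplication on either side. We put $\Re x=(x+x^*)/2$.

\section{Preliminaries}

\subsection{Quantum Euclidean spaces and dynamical systems}
The algebra $\rd$ is generated by unitaries with $\lt(\xi)\lt(\eta)=e^{-\frac\ri2\langle\xi,\theta\eta\rangle}\lt(\xi+\eta)$. For Schwartz $f$ put $\lt(f)=\int f(\xi)\lt(\xi)\,d\xi$. The trace is $\tau(\lt(f))=f(0)$, so that $\|\lt(f)\|_2=\|f\|_2$, and translations act by $T_h\lt(\xi)=e^{\ri\langle h,\xi\rangle}\lt(\xi)$; see \cite{CH,Mc}.

More generally, a \emph{system} is a von Neumann algebra $\cM$ with a normal semifinite faithful trace $\tau$ and a weak$^*$ continuous action $(T_h)_{h\in\bR^d}$ by trace preserving automorphisms. Unless stated otherwise we work in an arbitrary system, and constants do not depend on it. The generators of the action are $\partial_1,\dots,\partial_d$, and $\Delta=\sum\partial_i^2$. If $\check m\in L_1$, we set $m(D)x=\int\check m(h)T_{-h}x\,dh$.

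Fix a real, smooth, radial $\varphi$ supported in $\frac12\le|\xi|\le2$ such that the functions $\varphi_j=\varphi(2^{-j}\cdot)$, $j\in\bZ$, sum to $1$ away from $0$. Let $\Phi=1-\sum_{j\ge1}\varphi_j$, $\triangle_0=\Phi(D)$ and $\triangle_\ell=\varphi_\ell(D)$ for $\ell\ge1$. The norm of $B^s_{p,q}$ is $\|(2^{\ell s}\|\triangle_\ell x\|_p)_{\ell\ge0}\|_{\ell_q}$. As for any strongly continuous isometric action on a Banach space, we have $(L_p,B^s_{p,q_0})_{\vartheta,q}=B^{\vartheta s}_{p,q}$ and, for integers $k>s>0$,
\begin{equation}\label{diff}
\|x\|_{B^s_{p,q}}\sim\|x\|_p+\big\||h|^{-s}\|(T_h-1)^kx\|_p\big\|_{L_q(dh/|h|^d)};
\end{equation}
see \cite{CH,Mc} for $\rd$. The space $H^s_p$ is the domain of $\Lambda^s$ in $L_p$. We put $\|\Lambda^sx\|_p=\infty$ for $x\in L_p\setminus H^s_p$. By reflexivity, this seminorm is lower semicontinuous on $L_p$.

\subsection{Lipschitz estimates}
By \cite{PS} (see also \cite{CMPS}), for Lipschitz $F$ with $F(0)=0$, self-adjoint $x,y\in L_p$ and bounded $S$,
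\begin{equation}\label{PS}
\|F(x)-F(y)\|_p\lesssim\|F\|_{\rm Lip}\|x-y\|_p,\qquad\|[S,F(x)]\|_p\lesssim\|F\|_{\rm Lip}\|[S,x]\|_p .
\end{equation}
For $S=S^*$ the second inequality follows from the first with $y=e^{\ri tS}xe^{-\ri tS}$ and $t\to0$. The general case follows because $[S^*,x]=-[S,x]^*$.

\subsection{Fourier multipliers}
The space $L_p(\cM)$ is UMD \cite{PX}. By the vector-valued Mikhlin theorem \cite{HNVW} and transference \cite{CW}, Mikhlin multipliers are bounded on it. In particular, with independent signs $\varepsilon_j$,
\begin{equation}\label{LP}
\|\Lambda x\|_p\sim\sum_i\|\partial_ix\|_p,\qquad\mathbb E\Big\|\sum_j\varepsilon_j\varphi_j(D)x\Big\|_p\lesssim\|x\|_p .
\end{equation}
Write $\|(x_j)\|_c=\|(\sum|x_j|^2)^{1/2}\|_p$ and $\|(x_j)\|_r=\|(x_j^*)\|_c$ for the column and row norms. The noncommutative Khintchine inequality \cite{PX} says that $\mathbb E\|\sum\varepsilon_jx_j\|_p$ is equivalent to the maximum of these two norms if $p\ge2$, and to $\inf\{\|(a_j)\|_r+\|(b_j)\|_c:x_j=a_j+b_j\}$ if $p<2$.

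\begin{lemma}\label{shift}
Let $\psi$ be smooth and supported in $\frac14\le|\xi|\le4$, let $h\in\bR^d$, and put $K_j=T_{2^{-j}h}\psi(2^{-j}D)$. Then
\[
\|(K_jx_j)\|_c\lesssim\log(2+|h|)\,\|\psi\|_{C^{d+2}}\|(x_j)\|_c,
\]
and likewise for the row norm.
\end{lemma}

\begin{proof}
Let $X$ be a UMD space and $f_j\in L_p(\bR^d;X)$. The sum $\sum\varepsilon_j\psi(2^{-j}D)f_j$ is the average over signs $\varepsilon'$ of the Mikhlin multiplier $\sum\varepsilon_j'\psi(2^{-j}D)$ applied to $\sum\varepsilon'_k\varepsilon_kf_k$. Bourgain's translation lemma \cite{Bou} (see \cite{GW} for $\bR^d$) states that
\[
\mathbb E\Big\|\sum\varepsilon_jg_j(\cdot+2^{-j}h)\Big\|_p\lesssim\log(2+|h|)\,\mathbb E\Big\|\sum\varepsilon_jg_j\Big\|_p
\]
if $\hat g_j$ is supported in $|\xi|\le2^{j+2}$. Together these bound $\mathbb E\|\sum\varepsilon_jK_jf_j\|_p$. We transfer the resulting inequality to the system $\cM\bar\otimes B(\ell_2)$ and apply it to $x_j\otimes e_{j0}$ and to $x_j\otimes e_{0j}$.
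\end{proof}

\section{Quantum Sobolev spaces}

\subsection{Interpolation inequalities}
The next lemma adapts the classical maximal function argument (cf.\ \cite{BrM}), with singular values in place of point values.

\begin{lemma}\label{GN}
Let $s>0$, $1<q\le\infty$ and $x\in H^s_p\cap L_q$.
\begin{enumerate}
\item[\rm(i)] If $0<\vartheta<1$ and $\frac1a=\frac\vartheta p+\frac{1-\vartheta}q$, then $\|\Lambda^{\vartheta s}x\|_a\lesssim\|\Lambda^sx\|_p^\vartheta\|x\|_q^{1-\vartheta}$.
\item[\rm(ii)] If $\|x\|_\infty\le1$ and $p<P<\infty$, then $\sum_{\ell\ge0}2^{\ell sp}\|\triangle_\ell x\|_P^P\lesssim\|x\|_{H^s_p}^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x=x^*$. The maximal inequality of Junge and Xu \cite{JX} gives positive $w_0,w_1$ with $\|w_0\|_q\lesssim\|x\|_q$ and $\|w_1\|_p\lesssim\|\Lambda^sx\|_p$ such that $e^{t\Delta}|x|\le w_0$ and $e^{t\Delta}|\Lambda^sx|\le w_1$ for all $t$. A Schwartz function is dominated by a summable combination of heat kernels. Hence, for $0\le\vartheta<1$, the operators $\pm\Lambda^{\vartheta s}\varphi_j(D)x$ are bounded above both by $C2^{j\vartheta s}w_0$ and by $C2^{j(\vartheta-1)s}w_1$.

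Note that $\pm z\le w$ implies $\mu_{2t}(z)\le\mu_t(w)$, as one sees by compressing to the supports of $z_+$ and $z_-$. Using the first bound for $j\le J$ and the second for $j>J$, we get
\[
\mu_{4t}(\Lambda^{\vartheta s}x)\lesssim\inf_{J\in\bZ}\big(2^{J\vartheta s}\mu_t(w_0)+2^{J(\vartheta-1)s}\mu_t(w_1)\big)\lesssim\mu_t(w_0)^{1-\vartheta}\mu_t(w_1)^\vartheta
\]
for $0<\vartheta<1$. H\"older's inequality gives (i). The case $\vartheta=0$ gives $\mu_{2t}(\triangle_\ell x)\lesssim\min(1,2^{-\ell s}\mu_t(w_1))$ for $\ell\ge1$. Since $\sum_\ell2^{\ell sp}\min(1,2^{-\ell s}b)^P\lesssim b^p$ and $\|\triangle_0x\|_P^P\lesssim\|x\|_p^p$, (ii) follows.
\end{proof}

\subsection{Commutator characterization}

\begin{theorem}\label{comm}
Let $s=m\sigma$, where $m$ is a positive integer and $0<\sigma<1$. There are a system $\cN\supset\cM$ and elements $S^{(k)}_n\in\cN$, $1\le k\le m$, $n\ge1$, with the following property. Given $n_1,\dots,n_m$ and $A\subset\{1,\dots,m\}$, let $\cD_A$ apply the maps $[S^{(k)}_{n_k},\,\cdot\,]$, $k\in A$, in increasing order of $k$, and let $\cD=\cD_{\{1,\dots,m\}}$. Then for all $1<p<\infty$ and $x\in L_p(\cM)$,
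\[
\|\cD_Ax\|_p\lesssim\|\Lambda^{|A|\sigma}x\|_p,\qquad\|\Lambda^sx\|_p\lesssim\sup_{n_1,\dots,n_m}\|\cD x\|_p .
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be the free abelian group on generators $g_{ij}$, $1\le i\le d$, $j\in\bZ$, where $g_{ij}$ acts on $\cM$ by $T_{2^{-j}e_i}$. Let $\cN_1=\cM\rtimes\Gamma$ with its canonical trace. The action of $\bR^d$ extends to $\cN_1$ and fixes $\Gamma$, so $\cN_1$ is a system. Put $S_n=\sum_i\sum_{|j|\le n}2^{j\sigma}g_{ij}$. Then
\[
[S_n,x]=\sum_i\sum_{|j|\le n}2^{j\sigma}(T_{2^{-j}e_i}x-x)\,g_{ij}.
\]
The map $[S_n,\,\cdot\,]$ commutes with multipliers. Replacing $x$ by $\Phi(2^{-N}D)x$ and letting $N\to\infty$, we may assume that $x$ is band-limited. It is enough to prove
\begin{equation}\label{one}
\sup_n\|[S_n,x]\|_p\sim\|\Lambda^\sigma x\|_p .
\end{equation}
Indeed, $\Lambda^\sigma[S_n,x]=[S_n,\Lambda^\sigma x]$, so the theorem follows on repeating the construction to get $\cM\subset\cN_1\subset\dots\subset\cN_m=\cN$.

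Let $K_j$ be as in Lemma \ref{shift}, let $f\in L_p(\cM)$ and put $f_j=\varphi_j(D)f$. We claim that for each $i$ and $k\in\bZ$,
\begin{equation}\label{claim}
\Big\|\sum_{|j|\le n}(K_{j+k}f_{j+k})\,g_{ij}\Big\|_p\lesssim\log(2+|h|+2^k)\,\|\psi\|_{C^{d+2}}\|f\|_p .
\end{equation}
Changing the signs of the $g_{ij}$ is a trace preserving automorphism, so Khintchine's inequality applies to any sum $\sum_jx_jg_{ij}$. Moreover,
\[
\|(x_jg_{ij})_j\|_r=\|(x_j)\|_r,\qquad\|(x_jg_{ij})_j\|_c=\|(T_{-2^{-j}e_i}x_j)\|_c .
\]
By \eqref{LP}, both norms of $(f_j)$ are $\lesssim\|f\|_p$ if $p\ge2$. If $p<2$, then $(f_j)$ is the sum of a row and a column with this bound. In either case \eqref{claim} follows from Lemma \ref{shift}, used with $h$ for rows and with $h-2^ke_i$ for columns.

Let $\tilde\varphi$ be real, smooth, supported in $\frac14\le|\xi|\le4$ and equal to $1$ on the support of $\varphi$. With $f=\Lambda^\sigma x$,
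\[
2^{j\sigma}(T_{2^{-j}e_i}x-x)=\sum_{k\in\bZ}2^{-k\sigma}\psi_k(2^{-j-k}D)f_{j+k},\qquad\psi_k(\xi)=(e^{\ri2^k\xi_i}-1)|\xi|^{-\sigma}\tilde\varphi(\xi).
\]
For $k\le0$ we have $\|\psi_k\|_{C^{d+2}}\lesssim2^k$. For $k>0$ we apply \eqref{claim} to $\psi=|\xi|^{-\sigma}\tilde\varphi$, with $h=2^ke_i$ and with $h=0$. Since $\sum_{k\le0}2^{k(1-\sigma)}+\sum_{k>0}k2^{-k\sigma}<\infty$, we obtain $\|[S_n,x]\|_p\lesssim\|f\|_p$.

Conversely, let $\zeta_i(\xi)=|\xi|^\sigma\tilde\varphi(\xi)(e^{\ri\xi_i}-1)\big/\sum_l|e^{\ri\xi_l}-1|^2$. For $v\in L_{p'}(\cM)$ put $Y=\sum_i\sum_{|j|\le n}((\zeta_i\varphi)(2^{-j}D)v)\,g_{ij}$. Then $\|Y\|_{p'}\lesssim\|v\|_{p'}$ by \eqref{claim}, while
\[
\tau([S_n,x]Y^*)=\sum_{|j|\le n}\tau\big((\varphi_j(D)\Lambda^\sigma x)v^*\big)\longrightarrow\tau((\Lambda^\sigma x)v^*).
\]
This proves \eqref{one}.
\end{proof}

Since commutators are derivations, we have
\begin{equation}\label{Leib}
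\cD(x_1\cdots x_k)=\sum\cD_{A_1}x_1\cdots\cD_{A_k}x_k,
\end{equation}
where the sum runs over the $k^m$ ordered partitions of $\{1,\dots,m\}$ into possibly empty sets.

\begin{remark}\label{Mcq}
For $p\ne2$, the norm of \eqref{para} on $H^s_p$ cannot be bounded in terms of the $C_\alpha$. Let $d=2$ and $\theta\ne0$. Then $\bR^2_\theta\cong B(L_2(\bR))$, its Schwartz class contains a rank one projection $e$, and $\lt(\xi)\to0$ weakly as $|\xi|\to\infty$. For $N<j\le N+n$ put
\[
x_j=e\lt(2^je_1),\qquad a_j=\lt(2^j(e_2-e_1)),\qquad u=\sum_j2^{-js}x_j .
\]
Then $\|\partial^\alpha a_j\|_\infty\le2^{j|\alpha|}$. Fix $n$ and let $N\to\infty$. The identity $m(D)(\lt(\xi)e\lt(\eta))=\lt(\xi)(m(D+\xi+\eta)e)\lt(\eta)$ shows that, in $L_p$,
\[
(1-\Delta)^{s/2}u=\sum_jx_j+o(1),\qquad(1-\Delta)^{s/2}\sum_ja_j\triangle_ju=\sum_ja_jx_j+o(1).
\]
The $x_j$ have a common range and asymptotically orthogonal initial spaces. For the $a_jx_j$, the ranges are asymptotically orthogonal too. The two norms therefore tend to $n^{1/2}\|e\|_p$ and $n^{1/p}\|e\|_p$, which settles $p<2$. For $p>2$, take $u=\sum2^{-js}a_jx_j$ and the coefficients $a_j^*$.
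\end{remark}

\section{Quantum level set inequality}

In this section $u\in\cM\cap L_p$ is self-adjoint, $\partial$ is one of the $\partial_i$, and $\partial u\in L_p$. We write $E_I=\one_I(u)$, $u_\ell=\triangle_\ell u$ and
\[
d_\ell(\kappa)=\n(2^{\ell+1}u_\ell,\kappa)+\n(\partial u_\ell,\kappa).
\]

\begin{theorem}\label{level}
There are absolute constants $c,C>0$ with the following property. If $I$ is an interval of length $\delta$, $\lambda>0$, and the numbers $\kappa_\ell>0$ satisfy $\sum_\ell\kappa_\ell\le c\lambda$, then
\[
\n(E_I\,\partial u\,E_I,\lambda)\le C\sum_{\ell\ge0}\min\Big(1,\frac{2^\ell\delta}\lambda\Big)\,d_\ell(\kappa_\ell).
\]
\end{theorem}

\begin{proof}
Write $v(x)=T_{xe_i}v$ for $x\in\bR$, and let
\[
k_v(x,x')=\int_0^1(\partial v)(tx+(1-t)x')\,dt
\]
be the divided difference of $v(\cdot)$. For $\eta>0$ and $J\subset\bZ$, consider the L\"owner matrix
\begin{equation}\label{Low}
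\cL_{\eta,J}(v)=\big(k_v(a\eta,b\eta)\big)_{a,b\in J}=\widetilde{\partial v}+\eta^{-1}[\widetilde v,H].
\end{equation}
Here $\widetilde v=\operatorname{diag}(v(a\eta))_{a\in J}$, and $H$ has entries $1/(a-b)$ off the diagonal and $0$ on it. By Hilbert's inequality, $\|H\|\le\pi$. Matrices over $\cM$ carry the trace $\mathrm{Tr}\otimes\tau$.

\textbf{Step 1: a lower bound.} Let $e=\one_{(\lambda,\infty)}(E_I\partial uE_I)\le E_I$ and $\nu=\tau(e)<\infty$. It suffices to bound $\nu$, since the negative part is handled by passing to $-u$. We may assume $\nu>0$. Put
\[
h=2\pi\delta/\lambda,\qquad\cL=\cL_{h,\{1,\dots,n\}},\qquad\e=\operatorname{diag}(e(ah))_{a=1}^n .
\]
We have $e\,\partial u\,e\ge\lambda e$. If $y$ is the centre of $I$, then $\|(u-y)e\|_\infty\le\delta/2$, so $\|\e[\widetilde u,H]\e\|_\infty=\|\e[\widetilde u-y,H]\e\|_\infty\le\pi\delta$. By \eqref{Low},
\begin{equation}\label{lower}
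\e\,\cL(u)\,\e\ge\tfrac\lambda2\,\e .
\end{equation}

\textbf{Step 2: one frequency.} Fix $\ell$, and let $v=u_\ell$ and $R=2^{\ell+1}$. We show that $\e\cL(v)\e=A_\ell+B_\ell$, where, as $n\to\infty$,
\begin{equation}\label{split}
\|A_\ell\|_1\le C_0\kappa_\ell n\nu+o(n),\qquad\rk B_\ell\le2\big(n\min(1,Rh)+1\big)d_\ell(\kappa_\ell),
\end{equation}
and $C_0$ is absolute. Cut the self-adjoint operators $\partial v$ and $Rv$ spectrally at height $\kappa_\ell$, and insert the pieces in \eqref{Low}. For $\eta\ge1/R$ and finite $J$ this gives
\begin{equation}\label{cut}
\cL_{\eta,J}(v)=A+B,\qquad\|A\|_\infty\le(1+2\pi)\kappa_\ell,\qquad\rk B\le2|J|\,d_\ell(\kappa_\ell).
\end{equation}
If $Rh\ge1$, we take $\eta=h$, and \eqref{split} follows because $\e$ has trace $n\nu$.

If $Rh<1$, we first pass to the coarser lattice $R^{-1}\bZ$. Let $\chi$ be a real Schwartz function whose Fourier transform equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. By Poisson summation, $f(x)=\sum_bf(b/R)\chi(Rx-b)$ for every bounded $f$ with spectrum in $[-R,R]$. This applies to $k_v$ in each variable, so
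\[
\cL(v)=W^*\cL_{1/R,\bZ}(v)W,\qquad W_{ba}=\chi(Rha-b)\quad(b\in\bZ,\ 1\le a\le n).
\]
The operator $\cL_{1/R,\bZ}(v)$ is bounded by \eqref{Low}, and
\[
\|W\e\|_2^2=\nu\sum_{a,b}|W_{ba}|^2\le Cn\nu
\]
with $C$ absolute. Let $W_0$ consist of the rows of $W$ indexed by $J=\bZ\cap[0,Rhn]$. Since $\chi$ decays rapidly, $\|(W-W_0)\e\|_2$ stays bounded as $n\to\infty$. Hence $\e\cL(v)\e$ differs from $(W_0\e)^*\cL_{1/R,J}(v)(W_0\e)$ by $O(\sqrt n)$ in $L_1$. Now \eqref{cut} and $\|(W_0\e)^*A(W_0\e)\|_1\le\|A\|_\infty\|W\e\|_2^2$ give \eqref{split}.

\textbf{Step 3: comparison of ranks.} Let $v_N=u-\sum_{\ell\le N}u_\ell$. By \eqref{Low} and H\"older's inequality,
\[
\|\e\cL(v_N)\e\|_1\le n\nu^{1/p'}\big(\|\partial v_N\|_p+2\pi h^{-1}\|v_N\|_p\big).
\]
Fix $N$, independent of $n$, such that this is at most $\lambda n\nu/8$. With $c=1/(8C_0)$ we obtain $\e\cL(u)\e=A+B$, where $B=\sum_{\ell\le N}B_\ell$ and $\|A\|_1\le\lambda n\nu/4+o(n)$. Let $Q$ be the meet of $\e$ and the projection onto $\ker B$. Its trace is at least $n\nu-\rk B$, and $QAQ\ge\frac\lambda2Q$ by \eqref{lower}. Therefore
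\[
\tfrac\lambda2(n\nu-\rk B)\le\tfrac\lambda4n\nu+o(n).
\]
Thus $n\nu\le2\rk B+o(n)$. We insert \eqref{split}, divide by $n$ and let $n\to\infty$.
\end{proof}

We shall use the theorem through the Cayley transforms
\[
U_\delta=(u-y+\ri\delta)(u-y-\ri\delta)^{-1}=1+2\ri\delta R_\delta,\qquad R_\delta=(u-y-\ri\delta)^{-1}.
\]
Here $\delta>0$, and all estimates are uniform in $y\in\bR$.

\begin{cor}\label{Cay}
Let $r>p$, and suppose that $\mathcal E=\sum_\ell2^{\ell r}\|u_\ell\|_p^p$ is finite.
\begin{enumerate}
\item[\rm(i)] If $r<p+1$, then $\displaystyle\int_0^\infty\delta^p\|\partial U_\delta\|_r^r\,\frac{d\delta}\delta\lesssim\mathcal E$.
\item[\rm(ii)] If $\|u\|_\infty\le1$, $0<\beta\le1$ and $r>p+\beta$, then $\|\partial U_\delta\|_r^r\lesssim\delta^{\beta-r}\mathcal E$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\omega(\delta)=\sup_{|I|=\delta}\|E_I\partial uE_I\|_r$. We have $\partial U_\delta=-2\ri\delta R_\delta\,\partial u\,R_\delta$, and $\delta R_\delta$ is the product of $\sum_{b\ge0}2^{-b}E_{[y-2^b\delta,\,y+2^b\delta]}$ and a uniformly bounded function of $u$. Hence
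\[
\delta\|\partial U_\delta\|_r\lesssim\sum_{b\ge0}2^{-b}\omega(2^b\delta).
\]
Since $1-p/r<1$ and $\beta/r<1$, it suffices to prove $\int\delta^{p-r}\omega(\delta)^r\frac{d\delta}\delta\lesssim\mathcal E$ in case (i) and $\omega(\delta)^r\lesssim\delta^\beta\mathcal E$ in case (ii). We use $\|z\|_r^r=r\int\lambda^r\n(z,\lambda)\frac{d\lambda}\lambda$ and
\[
\sup_\kappa\kappa^pd_\ell(\kappa)+\int_0^\infty\kappa^pd_\ell(\kappa)\frac{d\kappa}\kappa\lesssim2^{\ell p}\|u_\ell\|_p^p .
\]
Let $\epsilon>0$ be small. Put $w(x)=c'\min(x,1/x)^\epsilon$, with $c'$ so small that $\sum_{\ell\in\bZ}w(2^\ell x)\le c$ for all $x$.

(i) Take $\kappa_\ell=\lambda w(x)$ with $x=2^\ell\delta/\lambda$. Changing variables from $\delta$ to $x$,
\begin{align*}
\int_0^\infty\delta^{p-r}\omega(\delta)^r\frac{d\delta}\delta
&\lesssim\sum_\ell2^{\ell(r-p)}\iint x^{p-r}\min(1,x)\,\lambda^pd_\ell(\lambda w(x))\frac{d\lambda}\lambda\frac{dx}x\\
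&\lesssim\mathcal E\int_0^\infty x^{p-r}\min(1,x)\,w(x)^{-p}\frac{dx}x .
\end{align*}
The last integral converges for small $\epsilon$, because $0<r-p<1$.

(ii) Take $\kappa_\ell=\lambda w(x)$ with $x=2^\ell/\lambda$. As $\|u\|_\infty\le1$, we have $d_\ell(\kappa)=0$ for $\kappa\ge C2^\ell$. So $d_\ell(\kappa_\ell)=0$ unless $x\ge x_0$, where $x_0>0$ is a constant. Since $\min(1,\delta x)\le(\delta x)^\beta$,
\[
\omega(\delta)^r\lesssim\delta^\beta\mathcal E\int_{x_0}^\infty x^{\beta+p-r+\epsilon p}\frac{dx}x\lesssim\delta^\beta\mathcal E .\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{TLip}]
For $s<1$, Theorem \ref{comm} with $m=1$ and \eqref{PS} in $\cN$ give
\[
\|\Lambda^sF(u)\|_p\lesssim\sup_n\|[S_n,F(u)]\|_p\lesssim\|F\|_{\rm Lip}\sup_n\|[S_n,u]\|_p\lesssim\|F\|_{\rm Lip}\|\Lambda^su\|_p .
\]
For $s=1$, use \eqref{PS}, \eqref{LP} and $\|\partial_ix\|_p=\sup_{t>0}t^{-1}\|T_{te_i}x-x\|_p$.
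\end{proof}

\begin{proof}[Proof of Theorem \ref{TKP}]
Take $m=[s]+1$ and expand $\cD(uv)$ by \eqref{Leib}. For the term $\cD_Au\,\cD_{A^c}v$ put $\vartheta=|A|/m$, $\frac1a=\frac\vartheta{p_1}+\frac{1-\vartheta}{q_2}$ and $\frac1b=\frac{1-\vartheta}{p_2}+\frac\vartheta{q_1}$. Then $\frac1a+\frac1b=\frac1p$. By Theorem \ref{comm} and Lemma \ref{GN}(i),
\[
\|\cD_Au\|_a\|\cD_{A^c}v\|_b\lesssim\big(\|\Lambda^su\|_{p_1}\|v\|_{q_1}\big)^\vartheta\big(\|u\|_{q_2}\|\Lambda^sv\|_{p_2}\big)^{1-\vartheta}.
\]
We sum over $A$ and apply the second inequality of Theorem \ref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}{\rm(i)}]
After rescaling and cutting off $F$, we may assume that $\|u\|_\infty\le1$ and that $F$ has compact support. By Theorem \ref{TLip} we may assume $s>1$. We can then decrease $\rho$ so that $\rho<s+1/p$, keeping $\rho\ge s$ and $\rho>1+1/p$. Set
\[
r=sp,\qquad\beta=1-(\rho-s)p\in(0,1],\qquad\gamma=s-\frac\beta p=\rho-\frac1p>1 .
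\]
Let $m=[s]+1$, $\sigma=s/m$ and $A_0=\|u\|_{H^s_p}$.

For $x\in\mathbb C1+(L_p\cap\cM)$ and $0<t\le s$, let $N_t(x)=\|\Lambda^tx\|_{r/t}$, where $\Lambda^t$ annihilates constants. Lemma \ref{GN} applies to such $x$, since the constant part can be taken of modulus at most $\|x\|_\infty$. Put
\[
N_*(x)=\max_{0<k<m}N_{k\sigma}(x)^{m/k}.
\]
Suppose that $\|x\|_\infty\le1$ and $N_s(x)<\infty$. Lemma \ref{GN}(i) gives $N_t(x)\lesssim N_s(x)^{t/s}$ for $t\le s$, and $N_t(x)\lesssim N_1(x)^t$ for $t\le1$. Applied to $\Lambda x$, it gives $N_t(x)\lesssim N_1(x)^{1-\vartheta}N_s(x)^\vartheta$ for $t=1-\vartheta+\vartheta s$. By Young's inequality,
\begin{equation}\label{low}
N_*(x)\lesssim N_s(x),\qquad N_*(x)\le\epsilon N_s(x)+C_\epsilon N_1(x)^s\quad(\epsilon>0).
\end{equation}
In the expansion \eqref{Leib} of $\cD(x^n)$, there are $n$ terms in which all commutators fall on one factor. Each of the others is $\lesssim N_*(x)$ in $L_p$, by H\"older's inequality and Theorem \ref{comm}. Thus
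\begin{equation}\label{pow}
N_s(x^n)\le C_1\big(nN_s(x)+n^mN_*(x)\big),\qquad n\ge1 .
\end{equation}

\textbf{Step 1: Cayley transforms.} We prove that, for $\delta$ in any bounded range and all $y$,
\begin{equation}\label{U}
N_s(U_\delta)\lesssim\delta^{-\gamma}A_0 .
\end{equation}
Since $r-p-\beta=p(\gamma-1)>0$, we can choose $P>p$ with $r>P+\beta$. Lemma \ref{GN}(ii) and Corollary \ref{Cay}(ii), with $P$ in place of $p$, give $N_1(U_\delta)^r\lesssim\delta^{\beta-r}A_0^p$. That is,
\begin{equation}\label{U1}
N_1(U_\delta)^s\lesssim\delta^{-\gamma}A_0 .
\end{equation}
For $\delta\ge2$, the Neumann series of $R_\delta$, \eqref{pow} and \eqref{low} give $N_s(U_\delta)\lesssim A_0$.

To descend to small $\delta$, let $L>1$ and $\varrho=\frac{L-1}{L+1}$. Then $U_\delta=b(U_{L\delta})$, where
\[
b(z)=\frac{z+\varrho}{1+\varrho z}=\sum_{n\ge0}b_nz^n,\qquad\sum_nn|b_n|=\frac{1+\varrho}{1-\varrho}=L .
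\]
By \eqref{pow}, $N_s(U_\delta)\le C_1LN_s(U_{L\delta})+C_LN_*(U_{L\delta})$. In particular $N_s(U_\delta)$ is finite for all $\delta$. By \eqref{low} with $\epsilon=1/C_L$, and \eqref{U1},
\[
\delta^\gamma N_s(U_\delta)\le\frac{C_1L+1}{L^\gamma}\,(L\delta)^\gamma N_s(U_{L\delta})+C_L'A_0 .
\]
As $\gamma>1$, we can fix $L$ so that the fraction is at most $\frac12$. Iterating from $\delta\in[2,2L]$ proves \eqref{U}.

Any $\chi\in C^{m+2}_c(\bR)$ has the form $\chi(t)=g(\frac{t+\ri}{t-\ri})$ with $g\in C^{m+2}(\bT)$, so that $\sum|n|^m|\hat g(n)|<\infty$. Applying \eqref{pow} to $U_\delta$ and $U_\delta^*$, and then Lemma \ref{GN}(i), we obtain for bounded $\delta$
\begin{equation}\label{bump}
N_t\Big(\chi\Big(\frac{u-y}\delta\Big)\Big)\lesssim(\delta^{-\gamma}A_0)^{t/s},\qquad0<t\le s .
\end{equation}

\textbf{Step 2: sums of translates.} Let $\psi\in C^{m+2}$ be supported in $[-K,K]$, let $j\ge0$, and put $v_k=2^ju-k$. We prove that
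\begin{equation}\label{trans}
N_s\Big(\sum_{k\in\bZ}c_k\psi(v_k)\Big)\lesssim2^{j\gamma}A_0\,\|c\|_{\ell_p}.
\end{equation}
Only $|k|\le2^j+K$ contribute. For these $k$, let $Q_{k,0}=\one_{[0,2K]}(|v_k|)$ and $Q_{k,a}=\one_{(2^aK,\,2^{a+1}K]}(|v_k|)$ for $a\ge1$. Then $\sum_aQ_{k,a}=1$ and $\sum_kQ_{k,a}\lesssim2^a$, and $Q_{k,a}=0$ unless $2^a\lesssim2^j$. For $z_k\in L_p(\cN)$,
\begin{equation}\label{orth}
\Big\|\sum_kQ_{k,a}z_kQ_{k,b}\Big\|_p\lesssim2^{(a+b)/(2p')}\Big(\sum_k\|z_k\|_p^p\Big)^{1/p}.
\end{equation}
Indeed, this is the triangle inequality for $p=1$. For $p=\infty$ it follows by writing the sum as a row times a diagonal matrix times a column. The general case follows by interpolation.

Let $\chi$ be smooth, equal to $1$ on $[-K,K]$ and supported in $[-2K,2K]$. Put $f_{k,0}=1$ and $f_{k,a}=\chi(2^{1-a}v_k)$ for $a\ge1$. Then $\psi(v_k)=f_{k,a}\psi(v_k)f_{k,b}$, and $Q_{k,a}f_{k,a}=0$ for $a\ge1$. Expand $Q_{k,a}\,\cD\big(f_{k,a}\psi(v_k)f_{k,b}\big)\,Q_{k,b}$ by \eqref{Leib}. In every nonzero term, at least one commutator falls on $f_{k,a}$ if $a\ge1$, and at least one falls on $f_{k,b}$ if $b\ge1$. By \eqref{bump}, $N_t(f_{k,a})\lesssim(2^{(j-a)\gamma}A_0)^{t/s}$. Hence
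\[
\|Q_{k,a}\,\cD(\psi(v_k))\,Q_{k,b}\|_p\lesssim2^{-(a+b)\gamma/m}\,2^{j\gamma}A_0 .
\]
Since $m\ge2$ and $s>m/2$, we have $\gamma\ge s-\frac1p>\frac m{2p'}$. We may therefore apply \eqref{orth} and sum over $a$ and $b$. Theorem \ref{comm} then gives \eqref{trans}.

\textbf{Step 3: conclusion.} Expand $F$ in a sufficiently smooth basis of compactly supported wavelets \cite{Me}. We get $F=\sum_{j\ge0}F_j$ with $F_j(t)=\sum_kc_{jk}\psi(2^jt-k)$, where $F_0$ also contains such a sum for the scaling function, and
\[
\sum_j2^{j\gamma}\|(c_{jk})_k\|_{\ell_p}\lesssim\|F\|_{B^\rho_{p,1}}.
\]
As $\gamma>1$, we have $\sum_j\|F_j'\|_\infty\lesssim\|F\|_{B^\rho_{p,1}}$, so $F(u)=\sum_j(F_j(u)-F_j(0))$ in $L_p$. Summing \eqref{trans} over $j$ gives $\|F(u)\|_{H^s_p}\lesssim\|F\|_{B^\rho_{p,1}}A_0$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{TAbs}]
Fix $y\in\bR$ and let $G(t)=|t-y|-|y|$. Assume first that $1<s<1+1/p$ and that $u\in B^s_{p,p}$ is bounded and self-adjoint. For $h\in\bR^d$ put $\square=T_h+T_{-h}-2$. We shall prove
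\begin{equation}\label{second}
\|\square G(u)\|_p\lesssim|h|^s\|u\|_{B^s_{p,p}}.
\end{equation}
Let $r=sp\in(p,p+1)$, and choose $a$ with $\max(1,r/2)<a<p$.

\textbf{Step 1: decomposition at height $\lambda$.} Let
\[
G_\lambda(t)=\frac1\pi\int_\lambda^\infty\Big(1+\Re\frac{t-y+\ri\delta}{t-y-\ri\delta}\Big)d\delta=\frac2\pi(t-y)\arctan\frac{t-y}\lambda .
\]
These functions are uniformly Lipschitz, and $0\le|t-y|-G_\lambda(t)\le\lambda$. Put $V_\pm=T_{\pm h}u-u$ and $R_\delta^\pm=T_{\pm h}R_\delta$. By the resolvent identity,
\[
\square U_\delta=-2\ri\delta R_\delta(\square u)R_\delta+Y_\delta,\qquad Y_\delta=2\ri\delta\sum_\pm R_\delta V_\pm R_\delta^\pm V_\pm R_\delta .
\]
Hence $\square G_\lambda(u)=\Theta_\lambda(\square u)+\frac1\pi\int_\lambda^\infty\Re Y_\delta\,d\delta$, where for bounded self-adjoint $x$
\[
\Theta_\lambda(x)=\frac1\pi\int_\lambda^\infty\Re(-2\ri\delta R_\delta xR_\delta)\,d\delta=\frac d{dt}\Big|_{t=0}G_\lambda(u+tx).
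\]
Both integrands are $O(\delta^{-2})$ at infinity. It follows that
\begin{equation}\label{dist}
\n(\square G(u),6\lambda)\le\n(\Theta_\lambda(\square u),\lambda)+\lambda^{-a}\Big(\int_\lambda^\infty\|Y_\delta\|_a\,d\delta\Big)^a .
\end{equation}
We integrate this against $\lambda^p\frac{d\lambda}\lambda$.

\textbf{Step 2: the linear term.} By \eqref{PS}, $\Theta_\lambda$ is bounded on $L_a$ and on $L_{2p}$, uniformly in $\lambda$. Cutting $x=\square u$ spectrally at height $\lambda$ gives
\[
\n(\Theta_\lambda(x),\lambda)\lesssim\tau\big(\min(|x/\lambda|^a,|x/\lambda|^{2p})\big).
\]
The contribution of this term is thus $\lesssim\|\square u\|_p^p\lesssim|h|^r\|u\|^p_{B^s_{p,p}}$.

\textbf{Step 3: the quadratic term.} Let $\varrho_\delta=\delta|R_\delta|$ and $\varrho_\delta^\pm=\delta|R_\delta^\pm|$. Then
\[
\|Y_\delta\|_a\le2\delta^{-2}\sum_\pm\|\varrho_\delta V_\pm(\varrho^\pm_\delta)^{1/2}\|_{2a}^2,\qquad\|\varrho_\delta V_\pm\varrho_\delta^\pm\|_{2a}=\tfrac\delta2\,\Omega(\delta),
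\]
where $\Omega(\delta)=\|T_hU_\delta-U_\delta\|_{2a}$. The operator $(\varrho_\delta^\pm)^{1/2}$ is the product of $\sum_{b\ge0}2^{-b/2}\varrho^\pm_{2^b\delta}$ and a uniformly bounded function of $T_{\pm h}u$. Also $\varrho_\delta\le\varrho_{2^b\delta}$, and these two commute. Therefore
\[
\|Y_\delta\|_a^{1/2}\lesssim\sum_{b\ge0}2^{b/2}\,\Omega(2^b\delta).
\]
Dilation by $2^b$ has norm $2^{-bp/(2a)}$ on $L_{2a}(\delta^p\frac{d\delta}\delta)$, and $a<p$, so the series converges in that space. Since $2a\ge r$ and $U_\delta$ is unitary, $\Omega(\delta)^{2a}\lesssim|h|^r\sum_i\|\partial_iU_\delta\|_r^r$. Corollary \ref{Cay}(i) now gives
\[
\int_0^\infty\delta^p\|Y_\delta\|_a^a\frac{d\delta}\delta\lesssim\int_0^\infty\delta^p\,\Omega(\delta)^{2a}\frac{d\delta}\delta\lesssim|h|^r\|u\|^p_{B^s_{p,p}}.
\]
By Hardy's inequality, the left side controls the contribution of the last term of \eqref{dist}. This proves \eqref{second}.

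\textbf{Step 4: interpolation.} By \eqref{diff} and \eqref{second}, $\|G(u)\|_{B^s_{p,\infty}}\lesssim\|u\|_{B^s_{p,p}}$. Bounded elements are dense in $B^s_{p,p}$, so by \eqref{PS} this extends to all self-adjoint $u\in B^s_{p,p}$. Let $u\in L_p$ be self-adjoint and $u=u^0+u^1$, with $u^1\in B^s_{p,p}$. Taking real parts, we may assume that both terms are self-adjoint. Writing $G(u)=(G(u)-G(u^1))+G(u^1)$ and using \eqref{PS}, we get
\[
K(t,G(u);L_p,B^s_{p,\infty})\lesssim K(t,u;L_p,B^s_{p,p}).
\]
Hence $\|G(u)\|_{B^{\vartheta s}_{p,q}}\lesssim\|u\|_{B^{\vartheta s}_{p,q}}$ for $0<\vartheta<1$ and all $q$, uniformly in $y$. This covers the stated range.

If $F'$ has bounded variation, then $F(t)=ct+\frac12\int(|t-y|-|y|)\,dF'(y)$ for a constant $c$, and we integrate in $y$. For general $u$, we apply the self-adjoint case in the system $M_2(\cM)$ to $\tilde u=\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$, for which $|\tilde u|=\operatorname{diag}(|u^*|,|u|)$.
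\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}{\rm(ii)} and of the sharpness in Theorem \ref{TAbs}]
We approximate periodic functions of one variable inside $\rd$. Fix an even $f\ge0$ in $C_c^\infty(\bR^d)$ with $\int f=1$, and let $\chi=\hat f$. For $R\ge1$, the element $b_R=\lt(R^df(R\,\cdot))$ is a self-adjoint contraction with $\|b_R\|_2^2=R^d\|f\|_2^2$. The map $\iota:\sum g_ne^{\ri nt}\mapsto\sum g_n\lt(ne_1)$ is a $*$-homomorphism on trigonometric polynomials, and $T_h\iota(g)=\iota(g(\cdot+h_1))$. Put
\[
u_R=b_R\,\iota(M\sin)\,b_R,\qquad w(z,t)=M\chi(z)^2\sin t .
\]
We regard $w$ as an element of the commutative system $L_\infty(\bR^d\times\bT)$, with measure $(2\pi)^{-d-1}dz\,dt$ and action $t\mapsto t+h_1$. We have $\|u_R\|_\infty\le M$ and $\|u_R\|_1=O(R^d)$, and the frequencies of $u_R$ lie in a fixed ball. So the norms of $u_R$ in $H^s_p$ and $B^s_{p,q}$ are $O(R^{d/p})$.

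We claim that if $\mathcal K=\int T_h\,d\mu(h)$ for a finite real measure $\mu$, then
\begin{equation}\label{limit}
R^{-d/p}\|\mathcal KF(u_R)\|_p\longrightarrow\|\mathcal KF(w)\|_p\qquad(R\to\infty).
\end{equation}
By Plancherel's identity, $T_hb_R-b_R$ and $[b_R,\iota(g)]$ are $o(R^{d/2})$ in $L_2$. For large $R$, the Fourier support of $b_R^{2k}$ gives $\tau(b_R^{2k}\iota(g))=g_0\tau(b_R^{2k})$. By dominated convergence, $R^{-d}\tau(b_R^{2k})\to f^{*2k}(0)=(2\pi)^{-d}\int\chi^{2k}$. If $F$ is a polynomial and $\mu$ has finite support, it follows that every moment $R^{-d}\tau((\mathcal KF(u_R))^k)$, $k\ge1$, converges to that of $\mathcal KF(w)$. Approximating $|t|^p/t$ uniformly by polynomials, and using the $L_1$ and $L_\infty$ bounds, gives \eqref{limit} in this case. General $\mu$ follow by Riemann sums, as $\|T_hu_R-u_R\|_p=O(|h|R^{d/p})$. General $F$ follow because for each $\epsilon>0$ there is a polynomial $Q$ with $|F(t)-Q(t)|\le\epsilon|t|^{1/p}$ on $[-M,M]$.

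Suppose that $F$ satisfies the Moser estimate. Take $\mathcal K=\Lambda^s\Phi(2^{-N}D)$ in \eqref{limit} and let $N\to\infty$. We find that $F(M\chi(z)^2\sin(\cdot))\in H^s_p(\bT)$ for almost every $z$. Since $\chi(0)=1$ and $\sin$ is a diffeomorphism on $(-\frac\pi2,\frac\pi2)$, the function $F$ is locally in $H^s_p$ on $(-M/2,M/2)$. As $M$ is arbitrary, this proves Theorem \ref{TMain}(ii).

Suppose that \eqref{abs} holds. Take $\mathcal K=(T_h-1)^k$ with $k>s$. Then \eqref{limit}, \eqref{diff} and Fatou's lemma give $|\sin|\in B^s_{p,q}(\bT)$. This is false if $s>1+1/p$, or if $s=1+1/p$ and $q<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cpow}]
The functions $|t|^\alpha$ and $t|t|^{\alpha-1}$ are locally in $B^\rho_{p,1}$ for all $\rho<\alpha+1/p$. Apply Theorem \ref{TMain}(i) in $M_2(\cM)$ to $\tilde u/\|u\|_\infty$, with $\tilde u$ as above, and read off the entries. At least one of the two functions is not a polynomial, and that one is not locally in $H^{\alpha+1/p}_p$. Theorem \ref{TMain}(ii) gives the sharpness.
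\end{proof}

\section{Well-posedness for noncommutative Allen--Cahn equations}

\begin{proof}[Proof of Theorem \ref{TAC}]
\textbf{Step 1.} Let $M\ge\|u_0\|_\infty$. Consider the self-adjoint $u\in C([0,T_0];L_p)$ with $\|u(t)\|_\infty\le2M$ and $\|u(t)\|_{H^s_p}\le2\|u_0\|_{H^s_p}$ for all $t$. By lower semicontinuity, they form a closed subset of $C([0,T_0];L_p)$. The heat semigroup is contractive on $L_\infty$, $L_p$ and $H^s_p$. By Theorem \ref{TMain}(i) and \eqref{PS}, the right side of \eqref{AC} maps this set to itself and is a strict contraction, provided $T_0$ is small in terms of $M$, $F$, $d$, $s$ and $p$. The fixed point is continuous in $H^s_p$, since $F(u)$ is bounded there. Uniqueness follows from \eqref{PS} and Gronwall's inequality.

\textbf{Step 2.} The time $T_0$ does not depend on $\|u_0\|_{H^s_p}$. So the solution extends past $T$ if $\|u(t_n)\|_\infty$ stays bounded along some sequence $t_n\nearrow T<\infty$.

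\textbf{Step 3.} For $0<\kappa<2$ we have $\|e^{t\Delta}\|_{H^\sigma_p\to H^{\sigma+\kappa}_p}\lesssim1+t^{-\kappa/2}$. Suppose that $u$ is locally bounded on $(0,T)$ in $H^\sigma_p$, where $\sigma\le\rho$. Then so is $F(u)$. Restarting \eqref{AC} at a positive time shows that $u$ is locally bounded on $(0,T)$ in $H^{\sigma+\kappa}_p$. Finitely many such steps reach $\sigma=\rho$, and one more completes the proof.
\end{proof}

\end{document}
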